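# Conservative subgroup separability for arbitrary curves, and prescribed cycle types of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masters–Zhang and Baker–Cooper proved that, for a compact orientable surface with boundary, a finitely generated subgroup without peripheral elements can be separated in a finite cover in which every boundary curve has connected preimage. We prove the same for any finite family of closed curves, simple or not. Our covers exist in every degree that satisfies the obvious congruence conditions and exceeds a linear threshold, and they have alternating or symmetric monodromy. More generally, we prescribe the cycle types of independent words in a free group simultaneously. It follows that a word which is not a proper power takes as a value every even permutation of degree $n$ with at most $\varepsilon n$ cycles. This settles two problems of Larsen and Shalev.

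## 1. Introduction

### Previous results

Let $\Sigma$ be a compact connected orientable surface with non-empty boundary. Let $H\le\pi_1\Sigma$ be finitely generated with no peripheral elements, and let $B\subset\pi_1\Sigma\setminus H$ be finite. Hall's theorem [Ha] gives a finite cover whose group contains $H$ and misses $B$.

Masters and Zhang [MZ, Theorem 9.1] showed that the cover can be *conservative*, meaning that each boundary circle has connected preimage. Baker and Cooper [BC1] added that $H$ can be carried by a non-separating, $H_1$-injective subsurface. In [BC2] they treat several immersed subsurfaces at once. These are the strongest results of this kind that I know. They control only the boundary curves, and they do not determine which degrees or monodromy groups occur.

Other features of finite covers have been controlled separately.

* Wilton [Wil] obtains alternating monodromy in Hall's theorem; see also Buran [Bu].
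* Wise's omnipotence theorem [Wis] prescribes, up to a common factor, the orders of independent elements in a finite quotient of a free group. It does not prescribe their numbers of cycles.
* The classical Hurwitz existence theorems [EKS] prescribe the cycle types of boundary curves, with no subgroup present.
* For an arbitrary word $w\neq1$ and large $n$, Larsen and Shalev [LS, Theorems 1.3 and 1.9] show that the set $w(A_n)$ of values of $w$ contains a permutation with at most $23$ cycles, and that $|w(A_n)|\ge n^{-4-\epsilon}|A_n|$. Schneider and Thom [ST] show that $w(S_n)$ is asymptotically dense in the Hamming metric.

### New results

A closed curve $\gamma$ has a *single elevation* to a finite cover if the pullback of the cover along $\gamma$ is connected. Equivalently, $\gamma$ acts on the fibre as a single cycle.

Let $\gamma_1,\dots,\gamma_t$ be non-trivial elements of a free group $F$. Write $\gamma_j$ as the $d_j$-th power ($d_j\geq 1$) of an element that is not a proper power. Call $n$ *admissible* if

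* $n$ is coprime to every $d_j$, and
* either $n$ is odd, or some homomorphism $F\to\{\pm1\}$ sends every $\gamma_j$ to $-1$.

Both conditions are necessary for all the $\gamma_j$ to act as $n$-cycles.

**Theorem A.** *Let $\Sigma$ be a compact connected surface, orientable or not, with non-empty boundary and negative Euler characteristic. Fix a word metric on $F=\pi_1\Sigma$. Let $\gamma_1,\dots,\gamma_t$ be any non-trivial elements of $F$, including a representative of each boundary circle. There is a constant $C$ with the following property.*

*Suppose $H=\langle h_1,\dots,h_s\rangle$ contains no conjugate of a non-trivial power of any $\gamma_j$, and let $B\subset F\setminus H$ be finite. Then for every admissible*
$$n\ \ge\ C\Big(1+\sum_i|h_i|+\sum_{b\in B}|b|\Big)$$
*there is a connected $n$-sheeted cover $p:\tilde\Sigma\to\Sigma$ such that:*

1. *there is a compact, connected, $\pi_1$-injective subsurface $S\subset\tilde\Sigma$ with $p_*\pi_1S=H$;*
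2. *$p_*\pi_1\tilde\Sigma$ contains no element of $B$;*
3. *$\tilde\Sigma\setminus S$ is connected, and $H_1(S)\to H_1(\tilde\Sigma)$ is injective;*
4. *every $\gamma_j$ has a single elevation, so in particular the cover is conservative;*
5. *the monodromy group is $A_n$ if $n$ is odd and $S_n$ if $n$ is even.*

The main theorem of [BC1] gives (1)–(4) in some degree, when $\Sigma$ is orientable and the $\gamma_j$ are exactly the boundary curves. (The disc and annulus are trivial cases.) The arbitrary curves, the set of degrees, the linear threshold and the monodromy are new here.

The threshold is optimal up to the constant: for $H=1$ and $B=\{\gamma_1^n\}$, no $n$-sheeted cover satisfies (2) and (4). The hypothesis on $H$ is necessary: if $H$ contains a conjugate of $\gamma_j^e$, then (1) and (4) force $n\mid e$.

Theorem A follows from a more general result, stated in the language of Stallings [St]. Let $F$ be free on $a_1,\dots,a_r$, with $r\ge2$.

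A *precover* is a finite directed graph with edges labelled by generators, in which each vertex has at most one incoming and at most one outgoing edge of each label. It is a *cover* if each vertex has exactly one of each. Neither need be connected, and covers are the same as finite right $F$-sets. Write $|\Delta|$ for the number of vertices of a precover $\Delta$.

Reading a word $w$ along paths in $\Delta$ defines a partial injection of the vertex set. Let $\mu_w(\Delta)$ be the multiset of lengths of its closed cycles.

Call $w_1,\dots,w_k$ ($k\geq 1$) *independent* if they are non-trivial cyclically reduced words, none is a proper power, and $w_i$ is not conjugate to $w_j^{\pm1}$ for $i\ne j$. Write $c(\lambda)$ for the number of parts of a partition $\lambda$.

**Theorem B.** *For independent $w_1,\dots,w_k$ there is a constant $C$ with the following property. Let $\Delta$ be a non-empty precover, no component of which is a cover. Let $\chi:F\to\{\pm1\}$ be a homomorphism. Let $\lambda^1,\dots,\lambda^k$ be partitions of $n$ such that, for each $i$:*

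* *(a) $(-1)^{n-c(\lambda^i)}=\chi(w_i)$;*
* *(b) $\mu_{w_i}(\Delta)$ is a sub-multiset of $\lambda^i$;*
* *(c) $c(\lambda^i)\le n/C$, and the largest part of $\lambda^i$ is at least $C|\Delta|$.*

*Then $\Delta$ embeds in a cover with $n$ vertices on which each $w_i$ has cycle type $\lambda^i$. The action has sign character $\chi$, and its image contains $A_n$.*

Conditions (a) and (b) are necessary. Both bounds in (c) have the right order in general. For the words $a_1,a_2,a_1a_2$ in rank two, the Riemann–Hurwitz formula forces $\sum_i c(\lambda^i)\le n+2$. If $\Delta$ is a path spelling $w_1^M$, then $w_1$ must have a cycle longer than $M$.

**Corollary C.** *Let $w=v^d$ be a non-trivial word, where $v$ is not a proper power and $d\ge1$.*

1. *If $d=1$, there is $\varepsilon>0$ such that every $\sigma\in A_n$ with at most $\varepsilon n$ cycles lies in $w(A_n)$. Consequently*
$$|w(A_n)|\ge(1-4^nn^{-\varepsilon n})\,|A_n|.$$
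2. *For large $n$, the set $w(A_n)$ contains a cycle of length greater than $n-2d$, and a permutation with at most three cycles. In general three cannot be replaced by two.*
3. *There is $c>0$ such that $|w(A_n)|\ge c\,\frac{\log n}{n}|A_n|$ for large $n$.*

Part (2) settles [LS, Problem 1.4], which asks for the optimal number of cycles and for a cycle of length $n-O_w(1)$. Part (3) gives a positive answer to [LS, Problem 1.10], which asks whether $|w(A_n)|\ge|A_n|/n$ for large $n$. We do not prove the conjecture, discussed in [ST], that non-power words are surjective on all large $A_n$. We also make no attempt to estimate the constants.

### Method

We build a graph, called a tube, that can be spliced into a cover so as to reconnect the paths reading the $w_i$ by any even permutation, with control on their lengths. The difficulty is that a path entering such a graph may turn back, or may close up inside it. Section 3 removes both possibilities. Tubes then compose like elements of a wreath product, and Section 4 constructs the required tube by group theory.

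We use the cross-join operation of [BC1] and the classical device of obtaining a 3-cycle as a commutator. The layered construction in Proposition 4.4 is in the spirit of the switching networks of Clos and Beneš.

## 2. Networks and tracks

Up to the end of Proposition 5.1 we fix independent words $w_1,\dots,w_k$ and assume that every generator occurs in at least one of them. Permutations act on the right.

Let $L=\{a_1^{\pm1},\dots,a_r^{\pm1}\}$. An $a$-edge reads $a$ when traversed forwards and $a^{-1}$ when traversed backwards.

A *network* is a finite labelled directed graph with two kinds of vertex. An *inner vertex* has exactly one incoming and one outgoing edge of each label. A *terminal* has valence one. The *size* of a network is its number of inner vertices.

Suppose one terminal is the head of an $a$-edge and another is the tail of a different $a$-edge. We *glue* them by deleting both terminals and merging the two edges into one. *Cutting* an edge is the reverse operation. A precover $\Delta$ determines a network $\hat\Delta$: for each edge missing at a vertex, add a *loose edge* joining that vertex to a new terminal.

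Let $P$ be the disjoint union of the sets of letter positions in the cyclic words $w_i$. A position $p$ has a letter $x(p)\in L$ and a cyclic successor $p+1$. It has *colour* $i$ if it belongs to $w_i$.

A *strand* is a pair $(e,p)$, where $e$ is an $a$-edge and $x(p)=a^{\pm1}$. We regard it as traversing $e$ in the direction that reads $x(p)$. If it ends at an inner vertex, it is followed by the unique strand of position $p+1$ starting there. Likewise, a strand starting at an inner vertex has a unique predecessor.

The strands of a network are thus partitioned into *tracks*. A track is either a closed *circuit* or an *arc* from a terminal to a terminal. Tracks do not backtrack, because the $w_i$ are cyclically reduced.

The *weight* of a track of colour $i$ is the number of times it passes, at an inner vertex, from the last position of $w_i$ to the first. Weights add under gluing. Two facts are immediate.

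**(W1)** For each $i$, the weights of the tracks of colour $i$ sum to the size of the network.

**(W2)** The weights of the circuits of colour $i$ in a precover $\Delta$ form the multiset $\mu_{w_i}(\Delta)$.

The same definitions in the Cayley tree of $F$ give bi-infinite tracks, which we call *lines*. Put $R=\max_i|w_i|^2$.

**Lemma 2.1.** *Two distinct lines share at most $R$ edges. Hence, if two tracks of a network run along the same path of more than $R$ edges, in the same or opposite directions, they use the same strands along it.*

*Proof.* A line of colour $i$ is determined by the coset $g\langle w_i\rangle$ of vertices at which it starts reading $w_i$. It runs along the axis of $gw_ig^{-1}$.

Suppose the lines of $g\langle w_i\rangle$ and $h\langle w_j\rangle$ share more than $R$ edges. The labels along both have period $|w_i||w_j|\le R$, so the two axes coincide. The stabiliser of this axis is cyclic. Since neither word is a proper power, $gw_ig^{-1}=hw_j^{\pm1}h^{-1}$.

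Independence gives $i=j$. The exponent is $+1$, because no non-trivial element of $F$ is conjugate to its inverse. So $h^{-1}g$ lies in the centraliser $\langle w_i\rangle$ of $w_i$, and the lines are equal. The second statement follows by lifting the path to the tree. ∎

## 3. Signed covers

A *signing* of a precover $\Delta$ assigns a sign to each track of $\hat\Delta$, and hence to each strand. A strand *flows* in its own direction if its sign is $+$, and in the opposite direction if its sign is $-$. An edge is *coherent* if all its strands flow the same way.

The *type* of an edge $e$ consists of its label and the function $p\mapsto\operatorname{sign}(e,p)$. Embeddings of signed precovers are required to preserve signs.

**Lemma 3.1.** *Every signed precover embeds in a signed cover.*

*Proof.* Define the type of a vertex to be the function $\tau:P\to\{\pm\}$ recording the signs of the strands that start there.

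The outgoing $a$-edge at this vertex has sign $\tau(p)$ at position $p$ if $x(p)=a$, and sign $\tau(p+1)$ if $x(p)=a^{-1}$. These arguments of $\tau$ are all distinct, since $a^{-1}$ is never followed by $a$. The same reasoning applies to the incoming $a$-edge.

So if $n_a$ positions have letter $a^{\pm1}$, each type of $a$-edge is the outgoing type of exactly $2^{|P|-n_a}$ vertex types. It is the incoming type of equally many.

An isolated vertex may be given any type. Add isolated vertices until all vertex types occur equally often. For each edge type there are then equally many outgoing and incoming loose edges. Glue these in pairs. ∎

**Lemma 3.2.** *Every signed precover $\Delta$ embeds in a signed cover in which every circuit not contained in $\Delta$ traverses a coherent edge outside $\Delta$.*

*Proof.* **Sockets.** Fix an edge type $\theta$, and an edge $f$ of the Cayley tree with the label of $\theta$. On each line through $f$, mark the two edges that are separated from $f$ by exactly $2R$ edges.

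Let $g$ be a marked edge on such a line $\ell$. By Lemma 2.1, a geodesic containing $g$ and either $f$ or another marked edge shares more than $R$ edges with $\ell$. So a line through $g$ other than $\ell$ contains neither $f$ nor another marked edge.

We may therefore sign the lines through $f$ so that $f$ has type $\theta$, and then sign the remaining lines so that every marked edge is coherent. The signed subtree spanned by the marked edges is a *socket* of type $\theta$ with *centre* $f$. Every track through the centre reaches a coherent edge in each direction before leaving the socket.

**More sockets than circuits.** By Lemma 3.1, there is a signed cover $Y_0\supset\Delta$, and a signed cover $Z_0$ containing disjoint sockets of all types. Choose $N$ at least $4k|Z_0|$ and at least four times the number of circuits of $Y_0$. By residual finiteness, $F$ has a finite quotient $Q$ in which every $w_i$ has order at least $N$.

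Let $Z=Z_0\times Q$, with the diagonal action and with signs pulled back from $Z_0$. Sockets are trees, so $Z$ contains $|Q|$ sockets of each type, all disjoint. Every circuit of $Z$ has weight at least $N$. Hence $Z$ has at most $k|Z_0||Q|/N\le|Q|/4$ circuits, and $Y_0\sqcup Z$ has at most $|Q|/2$.

**Cross-joins.** Call a circuit *bad* if it is not contained in $\Delta$ and traverses no coherent edge outside $\Delta$. On each bad circuit of $Y_0\sqcup Z$ choose an edge outside $\Delta$. Let $J$ be the set of chosen edges, so $|J|\le|Q|/2$.

At least $|Q|/2$ sockets of each type contain no edge of $J$. Assign to each $e\in J$ a different such socket, of the same type as $e$. Exchange the heads of $e$ and of the centre of its socket. Since the types agree, the result is a signed cover containing $\Delta$.

A circuit that uses no altered edge is an old circuit avoiding $J$, so it is not bad. Every altered edge inherits one end from the centre of an assigned socket. A circuit using that edge, followed through that end, runs inside the socket to a marked edge. That edge is coherent and lies outside $\Delta$. So no circuit is bad. ∎

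## 4. Tubes

A *wire* is a pair $e=(x,j)\in L\times\{1,2,\dots\}$. Its letter is $x(e)=x$ and its *column* is $j$.

A *tube* on a finite set $E$ of wires is a network whose terminals are named $e^{\rm in},e^{\rm out}$ for $e\in E$, such that:

* the edge at $e^{\rm in}$ reads $x(e)$ away from that terminal, and the edge at $e^{\rm out}$ reads $x(e)$ towards that terminal;
* there are no circuits, and every arc joins an in-terminal and an out-terminal, running in either direction.

A *slot* is a pair $(e,p)$ with $e$ a wire and $x(p)=x(e)^{\pm1}$. It is *positive* or *negative* according to the exponent. The set $\Omega$ of all slots is partitioned by colour and sign into *blocks* $\Omega_i^\pm$.

At each of $e^{\rm in}$ and $e^{\rm out}$, the ends of arcs correspond to the slots of $e$. Arcs at positive slots run from in to out. Arcs at negative slots run from out to in.

Suppose the arc at slot $s$ on the in-side has its other end at slot $s\pi$ and has weight $\eta(s)$. For slots not on $E$, put $s\pi=s$ and $\eta(s)=0$. Then $\pi$ is a permutation preserving every block. The *effect* of the tube is the permutation
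$$[\pi,\eta]:\ (s,u)\longmapsto(s\pi,\ u+\eta(s))$$
of $\Omega\times\mathbb Z$. We use this notation for arbitrary integer-valued $\eta$ as well.

We can enlarge $E$ without changing the effect, by adding single edges from $e^{\rm in}$ to $e^{\rm out}$. Gluing the out-terminals of one tube on $E$ to the in-terminals of another gives a tube whose effect is the product of the two effects. Every letter-preserving permutation of $E$ is realised by a tube of size zero.

Let $\Gamma$ be the group generated by the effects of all tubes.

**Lemma 4.1.** *Let $s=(e,p)$ and $s'=(f,q)$ lie in the same block, with $e\ne f$, and let $N\ge2R+1$. There is a tube for which $s\pi=s'$, $\eta(s)=N$, and $\pi$ fixes every other slot of $e$. Its wires other than $e,f$ can be chosen outside any given finite set.*

*Proof.* Choose an edge $\tilde e$ of the Cayley tree that reads $x(e)$ in a direction which we call forward. The lines through $\tilde e$ correspond to the slots of $e$. Let $\ell$ be the line corresponding to $s$.

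Follow $\ell$ forward to an edge $\tilde f$ at which $\ell$ has position $q$, chosen so that the part of $\ell$ between the midpoints of $\tilde e$ and $\tilde f$ has weight $N$. This is possible because each further period adds one to the weight. At least $2R$ edges separate $\tilde e$ from $\tilde f$. Since $s$ and $s'$ have the same sign, $\tilde f$ reads $x(f)$ in the forward direction. Let $I$ be the segment from $\tilde e$ to $\tilde f$ inclusive.

On each other line $\ell'$ through $\tilde e$, choose a segment $I_{\ell'}$ that extends at least $2R+1$ edges beyond $\tilde e$ on both sides. Choose its length to be a multiple of the length of the word of $\ell'$.

By Lemma 2.1, the last $R+1$ edges at each end of $I_{\ell'}$ meet none of the other segments. The same holds for the last $R+1$ edges of $I$. Call these pieces *tails*.

Take the union of all the segments, and identify the two endpoints of each $I_{\ell'}$. Since the words are cyclically reduced, the result is a precover $\Delta$. Each $I_{\ell'}$ becomes a circuit $C_{\ell'}$, which traverses $\tilde e$ once and misses $\tilde f$.

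There are no other circuits in $\Delta$. Indeed, a circuit cannot lie in a tree, so it passes through an identified point. It then runs along a whole tail of some $I_{\ell'}$, and equals $C_{\ell'}$ by Lemma 2.1.

Again by Lemma 2.1, the track of a strand $(\tilde f,q')$ with $q'\ne q$ cannot continue along the whole tail of $I$. So it is an arc of $\hat\Delta$ that meets $\Delta$ only in a segment of that tail.

Thus the strands on $\tilde e$ and $\tilde f$ lie on distinct tracks, except that $(\tilde e,p)$ and $(\tilde f,q)$ are joined along $I$. We can therefore sign $\Delta$ so that all strands on $\tilde e$ and $\tilde f$ flow forward.

Embed $\Delta$ in a signed cover as in Lemma 3.2. Cut $\tilde e$, $\tilde f$, and all coherent edges outside $\Delta$. Name the cut edges by distinct wires, each with the letter that the edge reads in its flow direction, using $e$ for $\tilde e$ and $f$ for $\tilde f$. The downstream half of a cut edge receives the in-terminal, and the upstream half receives the out-terminal.

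Every circuit has been cut, and every arc flows from an in-terminal to an out-terminal. So the result is a tube. The segment $I$ gives $s\pi=s'$ and $\eta(s)=N$. Each $C_{\ell'}$ was cut only at $\tilde e$, so the other slots of $e$ are fixed. ∎

A *move* is an element of one of the following two forms:

* $[\pi,0]$, where $\pi$ is an even permutation of at most four slots in one block;
* $[1,\mathbf 1_s-\mathbf 1_{s'}]$, where $s$ and $s'$ lie in one block.

The *support* of a move is the set of at most four slots involved.

**Lemma 4.2.** *The group $\Gamma$ contains every move.*

*Proof.* Let $s,s_1,s_2$ lie in one block and on three distinct wires, and let $e$ be the wire of $s$. For $j=1,2$ and large $N_j$, Lemma 4.1 gives an effect $t_j$ that sends $(s,u)$ to $(s_j,u+N_j)$. Choose the two tubes to have only the wire $e$ in common.

Over each slot of $e$ other than $s$, both $t_j$ act by translations, so they commute there. On the remaining points, $t_j$ is supported on a set $V_j\times\mathbb Z$, where $V_1\cap V_2=\{s\}$.

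Following points through the four factors shows that the commutator $c(N_1,N_2)=t_1^{-1}t_2^{-1}t_1t_2$ acts by
$$(s,u)\mapsto(s_2,u+N_2)\mapsto(s_1,u+N_1)\mapsto(s,u)\qquad(u\in\mathbb Z),$$
and fixes all other points. Hence
$$c(N_1,N_2+1)\,c(N_1,N_2)^{-1}=[1,\mathbf 1_s-\mathbf 1_{s_2}].$$

These elements generate all $[1,\eta]$ with $\eta$ finitely supported and of sum zero on each block. The weights of $c(N_1,N_2)$ have sum zero. So $\Gamma$ also contains $[\pi,0]$ for every 3-cycle $\pi$ on slots that lie in one block and on distinct wires.

Finally, let $V$ be a finite subset of a block. Choose slots $y,y'$ of that block on two new wires. The 3-cycles $(y\ y'\ s)$, for $s\in V$, generate the alternating group on $V\cup\{y,y'\}$. This gives all moves of the first form. ∎

Elements of $\Gamma$ need not be effects, since a tube has no negative weights. The next lemma corrects this with a central element.

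Let $E_m=L\times\{1,\dots,m\}$. Write $\Omega(m)$ for the set of slots on $E_m$, and $\Omega_i^\pm(m)$ for its blocks. Each $\Omega_i^\pm(m)$ has $m|w_i|$ elements.

**Lemma 4.3.** *There are an even integer $m_0\ge4$ and an element $z=[1,\zeta]$, with $\zeta$ constant and at least $2$ on each block of $\Omega(m_0)$, such that the following holds. The element $z$, and the element $zg$ for each move $g$ supported in $\Omega(4)$, are effects of tubes on $E_{m_0}$.*

*Proof.* There are finitely many such moves. By Lemma 4.2 they lie in the group generated by a finite set $\mathcal G$ of effects. By Lemma 4.1 we may assume that, for each block, some member of $\mathcal G$ has a positive weight on that block.

Choose an even $m_0\ge4$ such that all members of $\mathcal G$ are effects of tubes on $E_{m_0}$. Add to $\mathcal G$ the effects that permute these $m_0$ columns. The permutation parts of the members of $\mathcal G$ generate a finite group $G$. Its orbits on $\Omega(m_0)$ are exactly the blocks, because it contains the column permutations and the alternating group of each block of $\Omega(4)$.

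Form a directed multigraph on $G$ with one edge $g\to g\pi$ for each $g\in G$ and each $[\pi,\eta]\in\mathcal G$. It is connected, and in-degrees equal out-degrees. So it has an Euler circuit starting at the identity.

Let $z_0$ be the product of the members of $\mathcal G$ along this circuit. Its permutation part is trivial, and its weight at $s\in\Omega(m_0)$ is
$$\sum_{g\in G}\ \sum_{[\pi,\eta]\in\mathcal G}\eta(sg).$$
This is positive and constant on each block. Hence $z_0$ commutes with every member of $\mathcal G$.

For $t\in\mathcal G$, write $z_0=utv$, where $u$ and $v$ are possibly empty products of members of $\mathcal G$. Then $z_0=u^{-1}z_0u=tvu$. So $t^{-1}z_0=vu$ is the effect of a tube on $E_{m_0}$.

Choose $N\ge2$ such that each of our moves is a word of length at most $N$ in $\mathcal G^{\pm1}$. Then $z=z_0^N$ has the required properties. ∎

**Proposition 4.4.** *There are integers $T_i^\pm\ge2$ with the following property. Let $m$ be a positive multiple of $m_0$. For each $i$, let $\pi_i$ be an even permutation of $\Omega_i^+(m)$, and let $\delta_i:\Omega_i^+(m)\to\{-1,0,1\}$ have sum zero. Then there is a tube on $E_m$ that has, for each $i$,*

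* *permutation $\pi_i$ and weights $T_i^++\delta_i$ on $\Omega_i^+(m)$;*
* *the identity permutation and constant weight $T_i^-$ on $\Omega_i^-(m)$.*

The important point is that the $T_i^\pm$ do not depend on $m$.

*Proof.* Combine the $\pi_i$ and $\delta_i$ into one element $[\pi,\delta]=[1,\delta][\pi,0]$, trivial on negative slots. Call a product of moves with disjoint supports, consisting of positive slots of $\Omega(m)$, a *round*. Then $[1,\delta]$ is a round.

Each $\pi_i$ is a product $\iota_1\iota_2$ of two elements of order at most two, and these have equal parity. If both are even, each is a product of disjoint double transpositions. If both are odd, split off one transposition from each to get $\pi_i=\iota_1'(\tau_1\tau_2)\iota_2'$. Treating all colours in parallel, we see that $[\pi,\delta]$ is a product of four rounds, some possibly empty.

Each column contains $|P|$ positive slots. So a move in a round shares a column with fewer than $4|P|$ other moves of that round. Greedy colouring splits the round into $4|P|$ families, within each of which the moves occupy disjoint sets of columns.

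Such a family has at most $m$ moves. Split it into $m_0$ *layers* of at most $m/m_0$ moves each. Allowing empty layers, we have written $[\pi,\delta]$ as a product of exactly $16|P|m_0$ layers.

For a given layer, partition the $m$ columns into sets of size $m_0$ so that each move lies in a set of its own. On a set containing a move $g$, place the tube for $zg$ from Lemma 4.3, with its columns renamed. On every other set place the tube for $z$.

The disjoint union of these tubes is a tube on $E_m$. Its effect is the layer multiplied by a translation that is constant on each block of $\Omega(m)$, with the same values as $\zeta$. This translation commutes with all layers. Composing the tubes for all layers proves the proposition, where $T_i^\pm$ is $16|P|m_0$ times the value of $\zeta$ on $\Omega_i^\pm(m_0)$. ∎

Put $T_i=T_i^++T_i^-$. By (W1), the tube just constructed has size $m|w_i|T_i$ for every $i$. Thus
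$$D=|w_i|T_i$$
does not depend on $i$, and the tube has size $mD$.

## 5. Proof of Theorem B

We first obtain the cycle types without asking for transitivity.

**Proposition 5.1.** *There is a constant $C_0$ with the following property. If a non-empty precover $\Delta$, a character $\chi$ and partitions $\lambda^i$ of $n$ satisfy (a)–(c) with $C=C_0$, then $\Delta$ embeds in a cover with $n$ vertices on which each $w_i$ has cycle type $\lambda^i$.*

*Proof.* Put $U=\max_iT_i+R+1$ and $K=U^2+U$. We take $C_0\ge D+1+K$, and impose one further lower bound in Step 1. Note that (c) gives $n\ge C_0|\Delta|\ge C_0$.

**Step 1: enlarging $\Delta$.** Remove $\mu_{w_i}(\Delta)$ from $\lambda^i$. For each remaining part $d<K$, add to $\Delta$ a disjoint circle spelling $w_i^d$. By Lemma 2.1, this circle contains exactly one circuit, which has colour $i$ and weight $d$. Every other track through the circle is an arc of weight at most $R+1$.

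Let $\kappa^i$ consist of the parts of $\lambda^i$ that are still unrealised. They are all at least $K$, and they include the largest part of $\lambda^i$.

After doing this for all $i$, we have $n_1\le(1+K|P|)n/C_0$ vertices. There are at most $n_1$ edges of each label. Choose $b$ with
$$n_1\le b<n_1+m_0(D+1),\qquad b\equiv n\pmod{m_0(D+1)},$$
and put $m=(n-b)/(D+1)$. Then $m$ is a multiple of $m_0$. Also
$$b\le\big(1+K|P|+m_0(D+1)\big)\,n/C_0,$$
so for sufficiently large $C_0$ we have $m\ge2rb$.

Add disjoint single edges, each with two new vertices, until there are exactly $b$ edges of each label. There are now at most $b+2rb\le b+m$ vertices. Add isolated vertices until there are exactly $n_0=b+m$. Call the result $\Delta'$. Then
$$n=n_0+mD,$$
and $\hat\Delta'$ has exactly $m$ outgoing and $m$ incoming loose edges of each label.

The circuits of colour $i$ in $\Delta'$ realise exactly the parts of $\lambda^i$ outside $\kappa^i$. Every arc of $\hat\Delta'$ that misses $\Delta$ has weight at most $R+1$.

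Glue the loose edges in pairs to obtain a cover $X$ with $n_0$ vertices. We can arrange that its sign character is $\chi$. Indeed, $m\ge2$, and exchanging the heads of two new $a$-edges changes the sign of $a$ and of no other generator.

Number the new $a$-edges $1,\dots,m$. Name the two terminals of $\hat\Delta'$ that were glued to form the $j$-th one $(a,j)$ and $(a^{-1},j)$, according to the letter read towards the terminal. The terminals of $\hat\Delta'$ are now named by $E_m$. For $e=(x,j)$ write $\bar e=(x^{-1},j)$.

For $s=(e,p)\in\Omega_i^+(m)$, let $\alpha_s$ be the arc of $\hat\Delta'$ that starts at $\bar e$ with position $p$. If it ends at $f$ with position $q$, put $s\varphi_i=(f,q)$. The $\alpha_s$ are all the arcs of colour $i$, and $\varphi_i$ is a permutation of $\Omega_i^+(m)$. Its cycles correspond to the circuits of colour $i$ in $X$ that are not contained in $\Delta'$.

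**Step 2: inserting a tube.** Take a tube from Proposition 4.4, with $\pi_i$ and $\delta_i$ still to be chosen. Glue each terminal $e$ of $\hat\Delta'$ to $e^{\rm in}$, and glue $e^{\rm out}$ to $\bar e^{\,\rm out}$.

Every arc of the tube has positive weight, so no edge of the tube joins two terminals, and these gluings are legitimate. The result is a cover $Y\supset\Delta'$ with $n_0+mD=n$ vertices.

Follow a track from the end of $\alpha_s$. It crosses the tube from the slot $s\varphi_i$ to the slot $s\varphi_i\pi_i=(f,q)$, say. It re-enters at $\bar f^{\,\rm out}$ in the negative slot $(\bar f,q)$ and crosses back to the same slot at $\bar f^{\,\rm in}$. It then runs along $\alpha_{s\varphi_i\pi_i}$.

Put $\omega(s)=\operatorname{weight}(\alpha_s)+T_i$. The circuits of colour $i$ in $Y$ that are not contained in $\Delta'$ thus correspond to the cycles $O$ of $\varphi_i\pi_i$. The circuit corresponding to $O$ has weight
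$$\sum_{s\in O}\big(\omega(s)+\delta_i(s\varphi_i)\big).\tag{$*$}$$

**Step 3: choosing $\delta_i$.** Fix $i$, and let $\kappa_1\ge\dots\ge\kappa_t$ be the parts of $\kappa^i$. The circuits of colour $i$ in $\Delta'$ have total weight $n-\sum_j\kappa_j$. So (W1) gives
$$\sum_s\omega(s)=n_0-\Big(n-\sum_j\kappa_j\Big)+mD=\sum_j\kappa_j.$$

Call $s$ *ordinary* if $\alpha_s$ misses $\Delta$. An ordinary slot has $\omega(s)\le U$. At most $|w_i||\Delta|$ arcs of colour $i$ meet $\Delta$, and their total weight is at most $|\Delta|$. So the slots that are not ordinary contribute at most $(D+1)|\Delta|\le\kappa_1-K$ to the sum of $\omega$.

List the slots of $\Omega_i^+(m)$ with the ordinary ones last. For each $j$, cut the list after the longest initial segment whose $\omega$-sum is at most $\kappa_1+\dots+\kappa_j$. This divides the list into consecutive sets $O_1,\dots,O_t$.

All the slots that are not ordinary lie in $O_1$. Hence each cut falls short of its target by less than $U$, and the last cut is exact. It follows that
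$$|\kappa_j-\omega(O_j)|<U,$$
where $\omega(O_j)$ is the sum of $\omega$ over $O_j$.

The ordinary slots in each $O_j$ have $\omega$-sum at least $K-U=U^2$, so $|O_j|\ge U$. We can therefore choose the values $\delta_i(s\varphi_i)\in\{-1,0,1\}$, for $s\in O_j$, to have sum $\kappa_j-\omega(O_j)$. The total sum of $\delta_i$ is then zero.

**Step 4: choosing $\pi_i$.** Choose $\pi_i$ so that the orbits of $\varphi_i\pi_i$ are $O_1,\dots,O_t$. We must check that $\pi_i$ is even.

Let $c_X$ be the number of cycles of $w_i$ on $X$. The circuits of colour $i$ in $\Delta'$ are counted in both $c_X$ and $c(\lambda^i)$. So the numbers of cycles of $\varphi_i$ and $\varphi_i\pi_i$ differ by $c_X-c(\lambda^i)$. By the choice of $X$ and by (a),
$$(-1)^{n_0-c_X}=\chi(w_i)=(-1)^{n-c(\lambda^i)}.$$
Since $n-n_0=mD$ is even, so is $c_X-c(\lambda^i)$. Hence $\pi_i$ is even.

Proposition 4.4 therefore supplies the tube used in Step 2. By $(*)$, the circuits of colour $i$ not contained in $\Delta'$ have weights $\kappa_1,\dots,\kappa_t$. By (W2), $w_i$ has cycle type $\lambda^i$ on $Y$. ∎

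**Proof of Theorem B.** Let $w_1,\dots,w_k$ now be any independent family. Enlarge it by adding every generator $a$ such that neither $a$ nor $a^{-1}$ is already a member. Add also
$$u=a_1^{\,j}a_2\cdots a_r,\qquad v=a_1^{\,j+1}a_2\cdots a_r,\qquad\text{where } j>\max_i|w_i|.$$
The enlarged family is independent and involves every generator. Let $C_0$ be its constant from Proposition 5.1, and take $C\ge4C_0$ large. Since $n\ge C$, the prime number theorem gives a prime $q$ with $4n/5<q<9n/10$.

For each added word $y$, extend $\mu_y(\Delta)$ to a partition of $n$ as follows. If $y=v$, first add the part $q$. In all cases, add the remaining amount either as one part or as two parts differing by at most one, whichever satisfies (a).

The parts of $\mu_y(\Delta)$ sum to at most $|\Delta|\le n/C$, so this is possible for large $C$. Each of these partitions has at most $|\Delta|+3\le4n/C$ parts. Its largest part is at least $n/4\ge C|\Delta|/4$.

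Proposition 5.1 now gives a cover $Y\supset\Delta$ realising all the partitions. Its sign character agrees with $\chi$ on the generators, so it equals $\chi$.

We show that $Y$ is connected. The component containing the $q$-cycle of $v$ has more than $4n/5$ vertices. Every $u$-circuit not contained in $\Delta$ has weight greater than $n/5$, so it lies in this component. In any other component $Y'$, all $u$-circuits would therefore lie in $\Delta$. These circuits traverse every edge of $Y'$, because $u$ involves every generator. So $Y'$ would be a component of $\Delta$, contrary to hypothesis.

All other cycles of $v$ are shorter than $q$, so some power of $v$ acts as a $q$-cycle. An imprimitive transitive group of degree $n$ has no element of prime order greater than $n/2$. Hence the action is primitive.

Jordan's theorem [DM, Theorem 3.3E] states that a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$. This completes the proof. ∎

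## 6. Surfaces and word maps

**Proof of Theorem A.** Write $\Sigma$ as a disc with $r\ge2$ bands attached. Let $W\subset\operatorname{int}\Sigma$ be the corresponding spine, a rose with $r$ petals, and use the petals as a basis of $F$. Changing the word metric only changes $C$.

Choose independent words $w_1,\dots,w_k$ such that each $\gamma_j$ is conjugate to some $w_i^{\pm d_j}$, and every $w_i$ arises in this way.

In the Schreier graph of $H$, let $\Delta$ be the union of the base vertex and the paths from it that spell the $h_i$ and the elements of $B$. Then $\Delta$ is a connected precover with $\pi_1\Delta=H$, and
$$|\Delta|\le1+\sum_i|h_i|+\sum_{b\in B}|b|.$$
The paths spelling elements of $B$ are not closed. By the hypothesis on $H$, every $\mu_{w_i}(\Delta)$ is empty. In particular, $\Delta$ is not a cover.

If $n$ is odd, let $\chi$ be trivial. If $n$ is even, take $\chi$ from the definition of admissibility; then $\chi(w_i)=-1$ for all $i$.

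Apply Theorem B with every $\lambda^i=(n)$. We obtain a cover $Y\supset\Delta$ of $W$. It is the spine of a connected $n$-sheeted cover $\tilde\Sigma$ of $\Sigma$, and (5) holds. Each $\gamma_j$ acts as an $n$-cycle because $\gcd(d_j,n)=1$, which gives (4).

Let $S$ be a regular neighbourhood of $\Delta$ in the interior of $\tilde\Sigma$. The inclusion of a connected subgraph in a graph is injective on $\pi_1$ and on $H_1$. This gives (1) and the second half of (3). The paths spelling elements of $B$ remain non-closed in $Y$, which gives (2).

It remains to show that $\tilde\Sigma\setminus S$ is connected. This space is homeomorphic to $\tilde\Sigma\setminus\Delta$. The set $\Sigma\setminus W$ is a union of half-open collars, one for each boundary circle. By (4), the preimage of each collar is connected.

Suppose two collars lie on the two sides of a petal. Their preimages then lie on the two sides of each of the $n$ lifts of that petal. Some lift is not in $\Delta$, since $n>|\Delta|$. So these two preimages lie in the same component of $\tilde\Sigma\setminus\Delta$.

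Any two collars are linked by a chain of such petals, because $\Sigma$ minus the vertex of $W$ is connected. The preimages of the collars therefore all lie in one component. Their union is dense, so $\tilde\Sigma\setminus\Delta$ is connected. ∎

**Proof of Corollary C.** We may assume that $v$ is cyclically reduced and, by adding an unused variable, that $r\ge2$.

(1) Apply Theorem B to the single word $w$, with $\chi$ trivial and $\Delta$ one vertex without edges. Put $\varepsilon=1/C$. A partition with at most $\varepsilon n$ parts has a part of size at least $C$. So every even cycle type with at most $\varepsilon n$ cycles occurs in $w(A_n)$. This set is invariant under conjugation by $S_n$, which proves the first assertion.

For the second, write $\operatorname{cyc}(\sigma)$ for the number of cycles of $\sigma$. Then
$$\sum_{\sigma\in S_n}n^{\operatorname{cyc}(\sigma)}=n(n+1)\cdots(2n-1)=n!\binom{2n-1}{n}\le4^n|A_n|.$$
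So at most $4^nn^{-\varepsilon n}|A_n|$ permutations have more than $\varepsilon n$ cycles.

(2) Let $n$ be large. Suppose $\sigma$ has at most $\max(3,2d)$ cycles, all of length coprime to $2d$. Then $\sigma$ is even, and it is the $d$-th power of a permutation of the same cycle type. By (1) applied to $v$, we get $\sigma\in w(A_n)$.

This applies to a cycle of length $\ell$, where $\ell\equiv1\pmod{2d}$ and $n-2d<\ell\le n$.

Next, let $n'$ be whichever of $n$ and $n-1$ is even. By the Chinese remainder theorem, there is a residue $x_0$ modulo $2d$ such that $x_0$ and $n'-x_0$ are both coprime to $2d$. Take any $x\equiv x_0\pmod{2d}$ with $1<x<n'/2$. The permutations with cycle lengths $x$ and $n'-x$, together with one fixed point if $n$ is odd, all lie in $w(A_n)$. They have at most three cycles.

For sharpness, take $w=a_1^3$ and let $n$ be an odd multiple of $3$. An even permutation then has an odd number of cycles, and an $n$-cycle is not a cube.

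(3) The conjugacy class attached to $x$ in (2) has $n!/(x(n'-x))\ge n!/(xn)$ elements. The sum of $1/x$ over the permitted values of $x$ is $\frac{1}{2d}\log n+O_d(1)$. This gives the bound. ∎
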